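\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection.}{3pt}{}
\newtheorem{ithm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\KK}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\nr}{\mathrm{nr}}
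\newcommand{\adj}{\mathrm{adj}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\kk}{\mathbf k}
\newcommand{\w}{\omega}

\begin{document}
\title{\textsc{Isomorphisms between the ring of integers, the inverse different and its square root in tame extensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a tame Galois extension of number fields $N/E$ with group $G$. Caputo and Vinatier proved that, if the decomposition groups are abelian and the inverse different is a square, then the ring of integers $\OO_N$, the inverse different and its square root are stably isomorphic $\Z[G]$-modules. We ask whether they are isomorphic. We prove that $\OO_N$ is isomorphic to the inverse different in every tame extension. For the square root, we prove that stable isomorphism with $\OO_N$ implies isomorphism unless $E=\Q$ and $G$ maps onto the group $\F_4^3\rtimes\F_4^\times$ of order $192$. This exception is necessary: we construct a tame locally abelian extension of $\Q$, ramified at a single prime, in which the two modules are stably isomorphic but not isomorphic.
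\end{abstract}

\section{Introduction}

Throughout this paper $N/E$ is a tamely ramified Galois extension of number fields with group $G$. The ring of integers $\OO_N$ and the inverse different $\C_{N/E}$ are locally free $\Z[G]$-modules of rank $[E:\Q]$. When all ramification indices at finite primes are odd, $\C_{N/E}$ has a square root $\A_{N/E}$, which is locally free as well. We write $(P)$ for the class in $\Cl(\Z[G])$ of a locally free module $P$.

The classes of these three modules are well understood. M.~Taylor \cite{Tay81} computed $(\OO_N)$ from the root numbers of the symplectic characters of $G$. The equality
\begin{equation}\label{OC}
(\OO_N)=(\C_{N/E})\enspace,
\end{equation}
predicted by A.~Fr\"ohlich, is due to Taylor \cite{Tay78} and, in general, to S.~Chase \cite{Chase}. B.~Erez \cite{Erez} showed that $(\A_{N/E})=1$ in odd degree. L.~Caputo and S.~Vinatier \cite[Theorem 2]{CV} then gave a uniform proof of \eqref{OC} and of
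\begin{equation}\label{OA}
(\OO_N)=(\A_{N/E})\qquad\textrm{if $N/E$ is locally abelian,}
\end{equation}
that is, if its decomposition groups are abelian. For an arbitrary tame extension, A.~Agboola, D.~Burns, L.~Caputo and Y.~Kuang \cite[Theorem 1.5]{ABCK} proved that $(\A_{N/E})(\OO_N)^{-1}$ is an explicit class $\mathcal J^*_\infty(N/E)$ of order at most $2$, defined by the signs of symplectic Galois--Jacobi sums.

These are statements about stable isomorphism. They give isomorphisms when $E\neq\Q$, or when $G$ has no binary polyhedral quotient, because cancellation then holds. Over $\Q$, which is the setting of the normal integral basis problem, cancellation can fail, and the failure does affect rings of integers: J.~Cougnard \cite{Cou} found one which is stably free and not free. Our purpose is to decide whether \eqref{OC} and \eqref{OA} come from isomorphisms. For \eqref{OC} the answer is always yes.

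\begin{ithm}\label{selfdual}
For every tame $G$-Galois extension of number fields $N/E$ there is an isomorphism of $\Z[G]$-modules
$$\OO_N\cong\C_{N/E}\enspace.$$
Moreover $\OO_N$ carries a $G$-invariant symmetric bilinear form which is unimodular over $\Z$.
\end{ithm}

The proof, in Section \ref{sec:dual}, is short. It combines Taylor's theorem with the observation that carrying such a form depends only on the stable class of a module.

For \eqref{OA} the answer involves the groups $\Gamma_n=\F_4^n\rtimes\F_4^\times$, where $\F_4^\times$ acts by scalar multiplication. Thus $\Gamma_1$ is the alternating group $A_4$ and $\Gamma_3$ has order $192$.

\begin{ithm}\label{positive}
Let $N/E$ be a tame $G$-Galois extension whose inverse different is a square. If $E=\Q$, assume that $\Gamma_3$ is not a quotient of $G$. Then $\OO_N\cong\A_{N/E}$ as $\Z[G]$-modules if and only if $\mathcal J^*_\infty(N/E)$ is trivial. In particular, if $N/E$ is locally abelian, then
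$$\OO_N\cong\A_{N/E}\cong\C_{N/E}\enspace.$$
\end{ithm}

An extension of $\Q$ is excluded only if it contains a cyclic cubic field whose narrow class group has $2$-rank at least $6$. The proof uses a cancellation property of $\Z[G]$, which we establish in Section \ref{sec:canc}. The closest earlier cancellation results are those of R.~Swan \cite[Theorem 13.7]{Swan} for products of binary tetrahedral and binary icosahedral groups, of J.~Nicholson \cite[Theorem D]{Nic} for certain extensions of these products, and the computations of W.~Bley, T.~Hofmann and H.~Johnston \cite{BHJ}.

It is natural to hope that the hypothesis on $G$ can be dropped, as it can in Theorem \ref{selfdual}. We show that it cannot, and that $\Gamma_3$ cannot even be replaced by $\Gamma_4$.

\begin{ithm}\label{negative}
There is a tame locally abelian Galois extension $N/\Q$, whose only ramified finite prime is $p=298615687$, with ramification index $3$, such that $\OO_N$ and $\A_{N/\Q}$ are stably isomorphic but not isomorphic over $\Z[\Gal(N/\Q)]$. The group $\Gamma_4$ is not a quotient of $\Gal(N/\Q)$.
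\end{ithm}

Here is the idea. Each homomorphism from $G$ to the binary tetrahedral group turns $\OO_N$ and $\A_{N/\Q}$ into modules over the Hurwitz order. These modules are free, with generators unique up to finitely many units. In Section \ref{sec:tetra} we show that an isomorphism over $\Z[G]$ forces congruences modulo $4$ between the generators attached to different homomorphisms. In Section \ref{sec:example} we compute these generators for twelve homomorphisms and find that one congruence fails. The numerical input is a table of integers, and checking it requires only $3\times3$ determinants and products of quaternions.

\section{Self-duality of the ring of integers}\label{sec:dual}

\subsection{Id\`eles and locally free modules}\label{ideles}

Let $G$ be any finite group. Write $\Q[G]=D'\times D$, where $D$ is the product of the simple components which are totally definite quaternion algebras. For a semisimple $\Q$-algebra $B$ we denote by $J(B)$ its group of finite id\`eles and by $\nr$ the reduced norm. A superscript $1$ indicates the kernel of $\nr$. We put $\UU=\prod_\ell\Z_\ell[G]^\times$. For $\alpha\in J(\Q[G])$, let $\Z[G]\alpha$ be the lattice in $\Q[G]$ with completions $\Z_\ell[G]\alpha_\ell$, and let $\alpha_D$ be the component of $\alpha$ in $J(D)$. We use the following standard facts (see \cite{Fro75} and \cite[\S\S49 and 51]{CR}).
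\begin{itemize}
\item Every locally free module of rank one is isomorphic to some $\Z[G]\alpha$, and $\Z[G]\alpha\cong\Z[G]\beta$ if and only if $\beta\in\UU\alpha\,\Q[G]^\times$.
\item One has $(\Z[G]\alpha)=(\Z[G]\beta)$ if and only if $\nr(\beta)\in\nr(\UU\alpha\,\Q[G]^\times)$.
\item A locally free module of rank at least $2$ is determined by its rank and its class.
\item The group $D'^{\,1}$ is dense in $J^1(D')$ (strong approximation).
\end{itemize}

\begin{lemma}\label{approx}
If $\nr(\alpha)=\nr(\beta)$ and $\alpha_D=\beta_D$, then $\Z[G]\alpha\cong\Z[G]\beta$. Consequently every locally free module of rank one in the class of $\Z[G]\alpha$ is isomorphic to $\Z[G]\alpha\eta$ for some $\eta\in 1\times J^1(D)$.
\end{lemma}
\begin{proof}
Write $\beta=\alpha\cdot(x,1)$ with $x\in J^1(D')$. The elements $y\in J^1(D')$ such that $\alpha(y,1)\alpha^{-1}\in\UU$ form an open subgroup, so $x=y\gamma$ with $y$ in this subgroup and $\gamma\in D'^{\,1}$. Hence $\beta\in\UU\alpha\,\Q[G]^\times$.

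A module of rank one in the class of $\Z[G]\alpha$ is isomorphic to $\Z[G]\beta$ for some $\beta$ with $\nr(\beta)=\nr(\alpha)$. Apply the first assertion to $\beta$ and $\alpha\cdot(1,\alpha_D^{-1}\beta_D)$.
\end{proof}

\subsection{A unimodular form on $\OO_N$}

In a tame extension the root number of a symplectic character is $\pm1$ and is invariant under Galois conjugation \cite[I, Proposition 6.2]{Fro83}. Call a simple component of $\Q[G]$ \emph{negative} if its irreducible characters are symplectic with root number $-1$. In the language of \S\ref{ideles}, the main theorem of \cite{Tay81} reads as follows.

\begin{theorem}[Taylor]\label{taylor}
If $\alpha\in J(\Q[G])$ has reduced norm $-1$ in the negative components and $1$ in the others, then $(\OO_N)=(\Z[G]\alpha)$.
\end{theorem}

Let $x\mapsto\bar x$ be the involution of $\Q[G]$ which inverts the elements of $G$, and let $t(x)$ be the coefficient of $1$ in $x$. The form $t(x\bar y)$ is positive definite, so the involution is positive and preserves each simple component. Recall that quaternion conjugation is the only positive involution of a totally definite quaternion algebra.

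\begin{lemma}\label{hform}
There exist $\alpha$ as in Theorem \ref{taylor} and $h=\bar h\in\Q[G]^\times$ such that $\alpha h\bar\alpha=1$.
\end{lemma}
\begin{proof}
Take $\alpha=h=1$ in the components which are not negative. By the Brauer--Speiser theorem, a negative component $B$ is a matrix algebra over a totally definite quaternion algebra. The orthogonal projection of $B$ onto a minimal left ideal is right multiplication by an idempotent $e=\bar e$. Then $eBe$ is a totally definite quaternion algebra, on which the involution is quaternion conjugation.

At each finite place, the reduced norm maps the units of a maximal order of $eBe$ onto the units of its centre. We can therefore choose $x\in J(eBe)$ with $x\bar x=-e$. In $B$ we take $\alpha=1-e+x$ and $h=1-2e$. Then $\nr(\alpha)=-1$ and $\alpha h\bar\alpha=1-e-x\bar x=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selfdual}]
With $\alpha$ and $h$ as in Lemma \ref{hform}, consider the symmetric $G$-invariant form $\langle x,y\rangle=t(xh\bar y)$ on $\Q[G]$. Let $\eta\in1\times J^1(D)$. We have $\eta\bar\eta=1$, and the component of $h$ in $D$ is central because $h=\bar h$. Thus $\eta h\bar\eta=h$, and
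$$\langle x\alpha_\ell\eta_\ell,\,y\alpha_\ell\eta_\ell\rangle=t(x\bar y)\qquad\textrm{for all }x,y\in\Z_\ell[G]\enspace.$$
The form is therefore unimodular on $\Z[G]\alpha\eta$, whatever $\eta$ is.

If $E=\Q$, then $\OO_N$ is isomorphic to one of these lattices, by Theorem \ref{taylor} and Lemma \ref{approx}. Hence it carries the required form, and $\OO_N\cong\mathrm{Hom}(\OO_N,\Z)\cong\C_{N/\Q}$. If $n=[E:\Q]\geq2$, then $\OO_N\cong\Z[G]\alpha\oplus\Z[G]^{n-1}$ carries such a form, and $\OO_N\cong\C_{N/E}$ follows from \eqref{OC}.
\end{proof}

\section{Binary tetrahedral representations modulo $4$}\label{sec:tetra}

\subsection{The Hurwitz order at $2$}\label{hurwitz}

Let $\mathbb H$ be the algebra of Hamilton quaternions over $\Q$, with basis $1,\ii,\jj,\kk$. Put
$$\nu=\ii+\jj+\kk\ ,\qquad \w=(\nu-1)/2\ ,\qquad\Pi=2\ii-\jj-\kk\enspace.$$
The Hurwitz order $\HH=\Z[\ii,\jj,\w]$ is a maximal order whose left ideals are principal. Its unit group is the binary tetrahedral group $\tilde A_4=H_8\rtimes\langle\w\rangle$, where $H_8=\{\pm1,\pm\ii,\pm\jj,\pm\kk\}$.

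The ring $W=\Z_2[\w]$ has residue field $\F_4$. We write $[x]\in\{0,1,\w,\w^2\}$ for the multiplicative lift of $x\in\F_4$, and identify $\F_4^\times$ with $\langle\w\rangle$. The completion of $\HH$ at $2$ is
$$\HH_2=W\oplus W\Pi\ ,\qquad\Pi^2=-6\ ,\qquad\Pi a=\bar a\Pi\quad(a\in W)\enspace,$$
and we have
\begin{equation}\label{ijk}
3\ii=\nu+\Pi\ ,\qquad3\jj=\nu+\w\Pi\ ,\qquad3\kk=\nu+\w^2\Pi\enspace.
\end{equation}
So $\ii,\jj,\kk$ are congruent to $1+\Pi$, $1+\w\Pi$, $1+\w^2\Pi$ modulo $2$, and $\tilde A_4$ maps onto $(\HH/2\HH)^\times$ with kernel $\{\pm1\}$.

For $v\in1+2\HH_2$, write $v\equiv1+2(a+c\Pi)\pmod4$ with $a,c\in\F_4$, and set
$$c(v)=c\in\F_4\ ,\qquad\varepsilon(v)=a+\bar a\in\F_2\enspace.$$
Both maps are homomorphisms, $c$ vanishes on $1+2W$, and $\nr(v)\equiv1+2\varepsilon(v)\pmod 4$. By \eqref{ijk},
\begin{equation}\label{cformula}
c(v_0+v_1\ii+v_2\jj+v_3\kk)=\frac{v_1+\w v_2+\w^2v_3}{2}\bmod 2\enspace.
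\end{equation}

\subsection{The image of the group ring}\label{families}

\subsubsection{}
Let $G$ be a finite group with no subgroup of index $2$. By a \emph{family} we mean a finite nonempty collection $X$ of homomorphisms $\rho:G\to\tilde A_4$ with the following two properties. They all reduce modulo $\Pi$ to the same character $\psi:G\to\F_4^\times$, and there is an $s\in G$ with $\rho(s)=\w$ for every $\rho\in X$. We write $\boldsymbol\rho:\Z_2[G]\to\HH_2^X$ for the product of these maps and $\Lambda$ for its image. All operations on $X$-tuples, including $c$, $\varepsilon$ and $\nr$, are performed componentwise.

For $g\in G$ define $x_g\in\F_4^X$ by
$$\boldsymbol\rho(g)\equiv(1+x_g\Pi)\,\psi(g)\pmod 2\enspace.$$
Then $x_{gh}=x_g+\psi(g)^2x_h$ and $x_s=0$. It follows that
$$V=\{x_g:g\in G\}=\{x_h:h\in\ker\psi\}$$
is an $\F_4$-subspace of $\F_4^X$, and that $g\mapsto(x_g,\psi(g)^2)$ is a surjection
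\begin{equation}\label{quotient}
G\longrightarrow V\rtimes\F_4^\times\cong\Gamma_{\dim V}\enspace.
\end{equation}

\begin{lemma}\label{Lambda}
The ring $\Lambda$ is spanned over $W$ by the elements
$$1\ ,\quad[x]\Pi\ ,\quad[x\bar y]\Pi^2\ ,\quad[x\bar yz]\Pi^3\ ,\quad\ldots\qquad(x,y,z,\ldots\in V)\enspace.$$
\end{lemma}
\begin{proof}
The group $\boldsymbol\rho(G)$ is the semidirect product of the $2$-group $\boldsymbol\rho(\ker\psi)$ by $\langle\w\rangle$. As it has no subgroup of index $2$, it is generated by the conjugates of $\w$. For $h\in\ker\psi$ and $\xi=[x_h]\Pi$ we have
\begin{equation}\label{conjugate}
\boldsymbol\rho(hsh^{-1})=\w+\tfrac13\xi+\tfrac19\nu\xi^2\enspace.
\end{equation}
Indeed this is clear in a component where $\rho(h)=\pm1$. If $\rho(h)=\pm\ii$, both sides equal $\w-\jj-\kk$, and the remaining cases follow on conjugating by $\w$.

If $u$ denotes the element \eqref{conjugate}, then $\w u-u\w=\nu\xi/3$, so $\xi\in\Lambda$. Hence $\Lambda$ is generated as a $\Z_2$-algebra by $\w$ and the elements $[x]\Pi$ with $x\in V$. This is the assertion.
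\end{proof}

Let $V_2$ be the $\F_4$-span of $1$ and the products $x\bar y$, and let $V_3$ be the span of the products $x\bar yz$, with $x,y,z\in V$. The space $V_2$ is stable under conjugation. Since $x=x\bar xx$, we have $V\subseteq V_2V\subseteq V_3$.

\begin{corollary}\label{mod4}
\begin{enumerate}
\item[(i)] Every unit of $\Lambda$ is congruent modulo $2\HH_2^X$ to some $\boldsymbol\rho(g)$.
\item[(ii)] If $u\in\Lambda$ and $u\equiv1+2(a+c\Pi)\pmod{4\HH_2^X}$, then $a\in V_2$ and $c\in V_3$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $[x]+[y]\equiv[x+y]+2[\bar x\bar y]\pmod4$, and $\bar x\bar y=x\bar yx\in V_3$ for $x,y\in V$. So, by Lemma \ref{Lambda}, every element of $\Lambda$ is congruent modulo $4$ to
$$[\zeta]+[x]\Pi+2([a]+[c]\Pi)\ ,\qquad\zeta\in\F_4,\ x\in V,\ a\in V_2,\ c\in V_3\enspace.$$
This gives (ii), and also (i) because \eqref{quotient} is onto.
\end{proof}

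\subsubsection{}
The next statement is the obstruction behind Theorem \ref{negative}.

\begin{proposition}\label{obstruction}
Let $v,v'\in(1+2\HH_2)^X$ with $\nr(v)\in\Lambda$. Suppose that $vu=\tau v'$ for some $u\in\Lambda^\times$ and $\tau\in\tilde A_4^X$. Then $c(v')\in\zeta\,c(v)+V_3$ for some $\zeta\in\F_4^\times$.
\end{proposition}
\begin{proof}
Write $u=u_1\boldsymbol\rho(g)$ with $u_1\in\Lambda$ and $u_1\equiv1\pmod 2$. Then $\tau\equiv\boldsymbol\rho(g)\pmod2$. So, up to a sign in each component, $v'$ equals $\boldsymbol\rho(g)^{-1}vu_1\boldsymbol\rho(g)$. In $\HH/2\HH$ we have, for $\zeta\in\F_4^\times$,
$$\zeta^{-1}(1+x\Pi)^{-1}(a+c\Pi)(1+x\Pi)\zeta=a+\zeta\big(c+(a+\bar a)x\big)\Pi\enspace.$$
Therefore
$$c(v')=\psi(g)\Big(c(v)+c(u_1)+\big(\varepsilon(v)+\varepsilon(u_1)\big)x_g\Big)\enspace.$$
Corollary \ref{mod4} (ii), applied to $u_1$ and to $\nr(v)$, shows that $c(u_1)\in V_3$ and that $\varepsilon(u_1)$ and $\varepsilon(v)$ lie in $V_2$. The result follows.
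\end{proof}

\section{From stable isomorphism to isomorphism}\label{sec:canc}

We begin with the algebraic statement from which Theorem \ref{positive} follows.

\begin{proposition}\label{cancel}
Suppose that $G$ has no subgroup of index $2$ and no quotient isomorphic to $\Gamma_3$. Then two locally free $\Z[G]$-modules of rank one with the same class are isomorphic.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{positive} assuming Proposition \ref{cancel}]
If $E=\Q$, the group $G$ is generated by the inertia groups of the finite primes. These have odd order, so $G$ has no subgroup of index $2$ and the proposition applies. If $E\ne\Q$, the modules have rank at least $2$. In both cases $\OO_N\cong\A_{N/E}$ is equivalent to $(\OO_N)=(\A_{N/E})$. We conclude by \cite[Theorem 1.5]{ABCK}, by \eqref{OA} and by Theorem \ref{selfdual}.
\end{proof}

\subsection{The quaternion components}

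Let $G$ be as in Proposition \ref{cancel} and keep the notation of \S\ref{ideles}. The image of $G$ in a simple factor of $D$ is a binary polyhedral group with no subgroup of index $2$. It is therefore $\tilde A_4$ or the binary icosahedral group $\tilde A_5$. Each of these has a single Galois orbit of faithful irreducible symplectic characters of degree $2$, so a factor of $D$ is determined by the kernel of $G$ in it.

The image of $\Z[G]$ in such a factor is, respectively, the Hurwitz order or the icosian ring. The latter is a maximal order of $\mathbb H\otimes\Q(\sqrt5)$, an algebra which splits at all finite places. Both orders have class number one (see \cite{Voight}), and the totally positive units of their centres are squares. Hence, if $\M\subset D$ is the product of these orders and $\widehat\M=\prod_\ell\M_\ell$, then
\begin{equation}\label{classone}
J(D)=\widehat\M^\times D^\times\ ,\qquad J^1(D)=\widehat\M^1D^1\enspace.
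\end{equation}

Let $\KK=\prod_\ell\KK_\ell$ consist of the elements of $\widehat\M^1$ whose component at $2$ is congruent to $1$ modulo $\Pi^3$ in every Hurwitz factor. This is a normal subgroup of $\widehat\M^\times$. An element $x\in\HH_2^1$ can be multiplied by an element of $\tilde A_4$ so as to lie in $1+2\HH_2$. Then $\varepsilon(x)=0$, so $x\equiv\pm1\pmod{\Pi^3}$. It follows that
\begin{equation}\label{KD}
J^1(D)=\KK D^1\enspace.
\end{equation}

\subsection{Lifting elements of reduced norm one}

\begin{lemma}\label{lift}
Every element of $\KK$ is the component in $J(D)$ of an element of $\UU$ of reduced norm $1$.
\end{lemma}
\begin{proof}
Fix a prime $\ell$ and let $\mathcal R$ be the image of $\Z_\ell[G]$ in $\M_\ell$. The compact group $\Z_\ell[G]^\times$ maps onto $\mathcal R^\times$. It is thus enough to prove that $\KK_\ell$ lies in the closure of the commutator subgroup of $\mathcal R^\times$. We use two elementary facts. Two quotient rings of $\Z_\ell[G]$ with no simple module in common are defined by comaximal ideals. Also, $\mathrm{SL}_2$ is the commutator subgroup of $\mathrm{GL}_2$ over any commutative local ring whose residue field has at least three elements.

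Suppose that $\ell$ is odd. Every nontrivial normal subgroup of $\tilde A_4$ or $\tilde A_5$ contains $-1$, and $-1$ acts nontrivially in characteristic $\ell$. So the kernel of $G$ on a simple $\M_\ell$-module determines the factor of $D$ from which it comes. Hence $\mathcal R=\M_\ell$, a product of rings of $2\times2$ matrices, and we are done.

Now let $\ell=2$. An icosian factor becomes a ring of $2\times2$ matrices with residue field $\F_4$, and $G$ acts on its simple module through $A_5$. Distinct icosian factors give distinct simple modules: automorphisms of $A_5$ lift to $\tilde A_5$, and two lifts of the same map $G\to A_5$ differ by a homomorphism $G\to\{\pm1\}$, which is trivial. On the simple module of a Hurwitz factor, $G$ acts through a quotient of order $3$. So $\mathcal R$ is the product of the icosian factors, which are handled as before, and of one ring for each set of Hurwitz factors sharing a quotient of order $3$.

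Consider such a set, and choose $s\in G$ of $3$-power order generating the quotient. Automorphisms of $\HH$ permute the elements of order $3$ of $\tilde A_4$ transitively, so we may assume that $s$ maps to $\w$ in each factor. The ring in question is then the ring $\Lambda$ of a family $X$ of surjective homomorphisms with distinct kernels. By \eqref{quotient} we have $\dim V\leq2$.

The linear forms $x\mapsto x(\rho)$ on $V$, for $\rho\in X$, are nonzero. No two of them are proportional. Otherwise, after conjugation by a power of $\w$, two members of $X$ would agree modulo $2$, and they would differ by a homomorphism $G\to\{\pm1\}$. Given $\rho\in X$, choose $x\in V$ with $x(\rho)=1$, and let $y$ span the subspace of $V$ of elements vanishing at $\rho$. Then $y$ vanishes at no other member of $X$. By Lemma \ref{Lambda}, $\Lambda$ contains $([x]-[x\bar yy])\Pi^3$, which equals $\Pi^3$ at $\rho$ and $0$ elsewhere. As $\Lambda$ maps onto each factor, it contains $(\Pi^3\HH_2)^X$.

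In each factor separately, the commutator subgroup of $\Lambda^\times$ therefore contains all commutators $[\tau,1+a\Pi^d]$ with $\tau\in\tilde A_4$, $a\in W$ and $d\geq3$. For odd $d$ we have
\begin{align*}
[\w,1+a\Pi^d]&\equiv1+(\w^2-1)a\Pi^d\pmod{\Pi^{d+1}}\enspace,\\
[\ii,1+a\Pi^d]&\equiv1+(a+\bar a)\Pi^{d+1}\pmod{\Pi^{d+2}}\enspace.
\end{align*}
On the other hand, if an element of reduced norm $1$ is congruent to $1+b\Pi^{d+1}$ modulo $\Pi^{d+2}$, with $b\in W$, then $b+\bar b$ is even, so $b\equiv0$ or $1\pmod2$. These commutators thus cover every graded piece of $(1+\Pi^3\HH_2)^1$, and they generate a dense subgroup of it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cancel}]
By \eqref{classone} we may take the first module to be $\Z[G]\alpha$ with $\alpha_D\in\widehat\M^\times$. By Lemma \ref{approx} and \eqref{KD}, the second is isomorphic to $\Z[G]\beta$ with $\beta=\alpha\cdot(1,\kappa)$ and $\kappa\in\KK$. Lemma \ref{lift} provides $u\in\UU$ with $\nr(u)=1$ and $u_D=\alpha_D\kappa\alpha_D^{-1}$. Then $u\alpha$ and $\beta$ have the same reduced norm and the same component in $J(D)$, and Lemma \ref{approx} applies.
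\end{proof}

\section{A square root which is not isomorphic to the ring of integers}\label{sec:example}

\subsection{The cubic subfield}

Let $m=17279$. Then $p=m^2+3m+9=298615687$ is prime, and $p\equiv1\pmod3$. Let $\theta$ be a root of
$$F(T)=T^3+mT^2-(m+3)T+1\enspace,$$
a polynomial of discriminant $p^2$. The field $K=\Q(\theta)$ is one of the simplest cubic fields of D.~Shanks \cite{Shanks}. It is cyclic, with generating automorphism $\sigma:\theta\mapsto1/(1-\theta)$. It is ramified only at $p$, and $2$ is inert in it. The value of $m$ is not our discovery: we recall it as an example of $2$-rank $6$ from work of F.~Hajir and C.~Maire on class field towers. We use no result from that work.

Put $\pi=\theta^2-\theta+1$. This element has norm $p$, and
\begin{equation}\label{derivative}
F'(\theta)=\frac{\pi^2}{\theta(\theta-1)}\ ,\qquad 27F(T)\equiv(3T+m)^3\pmod p\ ,\qquad27F(-m/3)=(2m+3)p\enspace.
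\end{equation}

We identify pure quaternions with column vectors by means of $\ii,\jj,\kk$. For an invertible quaternion $z$ with coefficients in any field of characteristic $0$, let $R_z$ be the orthogonal matrix of $x\mapsto zxz^{-1}$. Galois groups act on the coefficients only. Set $\theta_j=\sigma^j\theta$, $\Delta=\mathrm{diag}(\theta_0,\theta_1,\theta_2)$ and
$$z_0=\frac{\pi}{\theta(1-\theta)}\,(1+\theta\w)\ ,\qquad M_0=\begin{pmatrix}0&0&-1\\0&1&1\\-1&1&-m-1\end{pmatrix}\enspace.$$
The columns of $R_{z_0}$ are $\pi^{-1}(1-\theta,\theta,\theta^2-\theta)$ and its images under $\sigma$ and $\sigma^2$. A direct calculation gives
\begin{equation}\label{z0}
\nr(z_0)=p\ ,\qquad\sigma(z_0)=z_0\w^2\ ,\qquad R_{z_0}\Delta R_{z_0}^{-1}=M_0\enspace.
\end{equation}
We write $\Omega_L$ for the absolute Galois group of a number field $L$, and define the cubic character $\psi:\Omega_\Q\to\langle\w\rangle$ by $g(z_0)=z_0\psi(g)$. We fix an embedding $\overline\Q\subset\overline\Q_2$ and a Frobenius element $\mathrm{Fr}$ at the corresponding prime. Finally, $\Z_2^{\mathrm{ur}}$ is the ring of integers of the maximal unramified extension of $\Q_2$.

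\subsection{From symmetric matrices to generators}

We shall diagonalize a symmetric matrix and lift the resulting rotation to a quaternion. As a means of constructing extensions with quaternionic Galois group, this idea goes back to E.~Witt \cite{Witt}. Here we also need to keep track of integrality.

\subsubsection{}
Call an integral symmetric $3\times3$ matrix $M$ \emph{admissible} if it has characteristic polynomial $F$ and
\begin{equation}\label{admissible}
M=R_vM_0R_v^{-1}\qquad\textrm{for some }v\in1+2\HH_2\enspace.
\end{equation}
The next lemma allows us to find $v$ modulo $4$ by a computation modulo $8$.

\begin{lemma}\label{mod8}
Let $M$ and $M'$ be symmetric matrices over $\Z_2$ with characteristic polynomial $F$, congruent modulo $8$. Then $M=R_wM'R_w^{-1}$ for some $w\in1+4\HH_2$.
\end{lemma}
\begin{proof}
The spectral projectors $P_j$ of $M$ and $P'_j$ of $M'$ are symmetric matrices over $\Z_2^{\mathrm{ur}}$, and $P_j\equiv P_j'\pmod 8$. The matrix $S=\sum_jP_jP'_j$ has entries in $\Z_2$, is congruent to $1$ modulo $8$, and satisfies $SM'=MS$. Moreover
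$$S^tS=1-\sum_jP'_j(P_j-P'_j)^2P'_j\equiv1\pmod{64}$$
commutes with $M'$. Thus $R=S(S^tS)^{-1/2}$ is orthogonal, $R\equiv1\pmod8$, and $RM'=MR$. The skew-symmetric matrix $(R-1)(R+1)^{-1}$ is the cross product with a vector $q\in4\Z_2^3$, and Cayley's formula gives $R=R_{1+q}$.
\end{proof}

\begin{proposition}\label{rep}
Let $M$ be admissible, with $v$ as in \eqref{admissible}. There exist $t\in1+2\Z_2^{\mathrm{ur}}$ and a homomorphism $\rho:\Omega_\Q\to\tilde A_4$ such that $z=tvz_0$ has the following properties.
\begin{enumerate}
\item[(i)] The coefficients of $z$ are algebraic, $R_z\Delta R_z^{-1}=M$, and $g(z)=z\rho(g)$ for $g\in\Omega_\Q$.
\item[(ii)] We have $\rho\equiv\psi\pmod\Pi$ and $\rho(\mathrm{Fr})=\pm\psi(\mathrm{Fr})$. If $\iota$ is a complex conjugation, then $\rho(\iota)=\pm1$ and $\nr(z)=p\,\rho(\iota)$.
\item[(iii)] The coordinates of $z$ in a basis of $\HH$ are algebraic integers, and the restriction of $\rho$ to $\Omega_K$ is unramified at every finite prime.
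\end{enumerate}
\end{proposition}
\begin{proof}
Choose the sign for which $\pm\nr(v)\equiv1\pmod4$, and let $t\in1+2\Z_2^{\mathrm{ur}}$ be a square root of $\pm\nr(v)^{-1}$. Then $R_z\Delta R_z^{-1}=M$ and $\nr(z)=\pm p$. With this sign fixed, the solutions of these two equations are the eight elements of $zH_8$, so $z$ is algebraic. By \eqref{z0} we have $g(\Delta)=R_{\psi(g)}^{-1}\Delta R_{\psi(g)}$, so $g(z)\psi(g)^{-1}$ is again a solution. Hence $g(z)=z\rho(g)$ with $\rho(g)\in H_8\psi(g)$, and $\rho$ is a homomorphism.

The formula $z=tvz_0$ shows that $\rho$ is unramified at $2$ and that $\rho(\mathrm{Fr})=\pm\psi(\mathrm{Fr})$. It also shows that $z$ is integral at one prime above $2$, hence at all of them by (i). Under any complex embedding, $R_z$ is a real rotation, so $z/\sqrt{\nr(z)}$ is real. This completes the proof of (i) and (ii).

Now let $\val$ be a valuation of $\overline\Q$ above an odd prime $\ell$, with $\val(\ell)=1$. We identify $\HH\otimes\Z_\ell$ with $\mathrm M_2(\Z_\ell)$, and define the valuation of a vector or matrix to be the least valuation of its entries. The theory of elementary divisors gives
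$$\val(R_z)=2\val(z)-\val(\nr(z))\enspace.$$
The columns $e_0,e_1,e_2$ of $R_z$ are orthonormal eigenvectors of $M$, so
\begin{equation}\label{projector}
e_je_j^t=\adj(\theta_j-M)/F'(\theta_j)\enspace.
\end{equation}
The reduction of $\theta_j-M$ has rank $2$. For $\ell\ne p$ this holds because $F$ is separable modulo $\ell$, and for $\ell=p$ because $\det(3M+m)=-(2m+3)p$ is not divisible by $p^2$. Therefore $\val(e_j)=-\frac12\val(F'(\theta_j))$. We obtain $\val(z)=0$ if $\ell\neq p$, and
\begin{equation}\label{valp}
\val(e_j)=-1/3\ ,\qquad\val(z)=1/3\qquad\textrm{if }\ell=p\enspace.
\end{equation}
In both cases $z$ is integral and $\val(z/\pi)=0$. If $g\in\Omega_K$ lies in the inertia group, then $(z/\pi)(\rho(g)-1)$ has positive valuation. But $\tau-1$ has reduced norm $2$ or $4$ for every $\tau\ne1$ in $H_8$. Hence $\rho(g)=1$.
\end{proof}

\subsubsection{}
Let $N/\Q$ be a finite Galois extension through whose group $G$ the map $\rho$ factors, and suppose that $N/K$ is unramified at finite primes. Then $\A=\A_{N/\Q}$ consists of the elements which are integral away from $p$ and have valuation at least $-1/3$ above $p$. For a $G$-module $I$, put
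$$I_\rho=\{x\in\HH\otimes_\Z I\,:\,g(x)=x\rho(g)\textrm{ for all }g\in G\}\enspace.$$
This is a left $\HH$-module, functorial in $I$. Note that $N_\rho=\mathbb Hz$.

\begin{proposition}\label{generators}
We have $(\OO_N)_\rho=\HH z$. Let $q\in\Z^3$ span the kernel of $3M+m$ modulo $p$, and let $\gamma\in\HH$ satisfy $\nr(\gamma)=p$ and $\gamma q\in p\HH$. Then $\A_\rho=\HH\,p^{-1}\gamma z$.
\end{proposition}
\begin{proof}
Both modules are free of rank one over $\HH$, and the reduced norms of their elements are rational. Fix a valuation above $p$, and let $g$ generate its inertia group, which has order $3$. If $x\in(\OO_N)_\rho$, then $x(\rho(g)-1)$ has positive valuation, and $\nr(\rho(g)-1)=3$. Hence $\nr(x)\in p\Z$. Since $\nr(z)=\pm p$, the element $z$ is a generator.

If $x\in\A_\rho$, then $\nr(x)$ has valuation at least $-2/3$ at $p$, so it is an integer. As $\nr(p^{-1}\gamma z)=\pm1$, it remains to show that $p^{-1}\gamma z\in\A_\rho$.

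By \eqref{valp} the reduction of $z/\pi$ is a $2\times2$ matrix of rank one. The quaternion
$$\pi e_0=\pm(\pi^3/p)\,(z/\pi)\,\ii\,(\bar z/\pi)$$
has nonzero reduction, which therefore has the same image as that of $z/\pi$. As a vector, this reduction is killed by $3M+m$, so it is proportional to $q$ and is annihilated by $\gamma$ on the left. Hence $\gamma z/\pi$ reduces to $0$. Valuations on $N$ lie in $\frac13\Z$, so $\val(p^{-1}\gamma z)\geq-1/3$, as required.
\end{proof}

\subsection{Twelve matrices}\label{data}

Define elements of $K$ by $A_0=1+25/\theta$, $B_0=1+33/\theta$, $C_0=85+1/\theta$, and put $A_j=\sigma^{-j}A_0$, $B_j=\sigma^{-j}B_0$, $C_j=\sigma^{-j}C_0$. Thus
$$A_1=\frac{26\theta-1}{\theta-1}\ ,\quad A_2=26-25\theta\ ,\quad B_1=\frac{34\theta-1}{\theta-1}\ ,\quad C_2=86-\theta\enspace.$$

Tables \ref{tab1} and \ref{tab2} list, in twelve rows, a symmetric matrix $M$, a product $\beta$ of these elements, two vectors $y$ and $q$, four binary digits $n_0n_1n_2n_3$, and a quaternion $\gamma$ given by its coordinates on $1,\ii,\jj,\kk$. They were obtained by lattice reduction from the equalities $F(-25)=3349^2$, $F(-33)=4399^2$ and $F(86)=11267^2$. The connection between such equalities and the class group of $K$ is studied by L.~Washington in \cite{Wash}. The proof uses only the identities in the following lemma.

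\begin{table}[ht]
\centering\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|l|rrr|rrr|l}
&$\beta$&$M_{11}$&$M_{22}$&$M_{33}$&$M_{12}$&$M_{13}$&$M_{23}$&$y$\\\hline
1&$C_2$&$-8$&$-195$&$-17076$&$42$&$-391$&$1825$&$(-3,14,-131)$\\
2&$A_0B_1$&$-7472$&$-4827$&$-4980$&$6006$&$6101$&$-4903$&$(-4,3,3)$\\
3&$A_1B_0$&$-24$&$-827$&$-16428$&$-142$&$-635$&$-3687$&$(0,1,5)$\\
4&$A_1C_0$&$-8016$&$-1683$&$-7580$&$3674$&$-7795$&$3573$&$(32,-15,31)$\\
5&$B_1C_0$&$-11624$&$-4263$&$-1392$&$-7040$&$4023$&$2437$&$(44,27,-15)$\\
6&$A_1C_2$&$-920$&$-7587$&$-8772$&$2642$&$2841$&$-8159$&$(155,-445,-479)$\\
7&$B_1C_2$&$-4112$&$-3279$&$-9888$&$-3672$&$-6377$&$-5695$&$(375,335,581)$\\
8&$A_0B_1C_2$&$-6336$&$-9323$&$-1620$&$7686$&$3205$&$-3887$&$(-464,564,237)$\\
9&$A_1B_0C_2$&$-80$&$-2499$&$-14700$&$450$&$-1091$&$6061$&$(44,-256,619)$\\
10&$A_1A_2B_0$&$-360$&$-2703$&$-14216$&$-988$&$-2265$&$-6199$&$(484,1324,3037)$\\
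11&$A_1A_2B_0C_2$&$-1488$&$-12791$&$-3000$&$-4364$&$-2113$&$-6195$&$(129505,379618,183853)$\\
12&$A_0A_2B_1C_2$&$-344$&$-111$&$-16824$&$-196$&$-2409$&$-1367$&$(71299,40462,497979)$
\end{tabular}
\caption{The symmetric matrices}\label{tab1}
\end{table}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{r|c|l|l}
&$n_0n_1n_2n_3$&$q$&$\gamma$\\\hline
1&1010&$(170381,-714867,6757304)$&$(10922,10295,7897,-3313)$\\
2&1101&$(-1625209,1335733,1328801)$&$(1718,191,-13321,-10871)$\\
3&1111&$(425221,2479025,10967392)$&$(4698,-7449,14541,3101)$\\
4&1001&$(3801005,-1760038,3727116)$&$(5398,8987,-2875,13433)$\\
5&0110&$(-99878,91379,63800)$&$(8018,-13943,4645,4283)$\\
6&1010&$(-365027,238244,365234)$&$(8674,-659,-10703,10411)$\\
7&0000&$(-878275,6317,-339826)$&$(11370,10057,5007,-6567)$\\
8&1101&$(-1232211,1534595,663684)$&$(15886,1135,-2215,6329)$\\
9&1001&$(35425,893651,-2092826)$&$(16850,1507,3523,103)$\\
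10&0010&$(-891713,346898,8087)$&$(14374,-9317,-1529,-1691)$\\
11&0100&$(49105,746438,17984)$&$(6082,10975,-7297,-9377)$\\
12&0010&$(285093,158518,1123853)$&$(6846,-12819,-8421,-4063)$
\end{tabular}
\caption{The data at $2$ and at $p$}\label{tab2}
\end{table}

\begin{lemma}\label{check}
The following hold in each row.
\begin{enumerate}
\item[(a)] $\det(T-M)=F(T)$ and $y^t\adj(\theta-M)\,y=\theta(\theta-1)\beta$.
\item[(b)] $M\equiv R_{v^0}M_0R_{v^0}^{-1}\pmod8$, where $v^0=(1+2n_1\ii+2n_2\jj+2n_3\kk)\,\nu^{n_0}$.
\item[(c)] $q\not\equiv0$ and $(3M+m)q\equiv0\pmod p$, while $\nr(\gamma)=p$, $\gamma q\in p\HH$ and $\gamma\in1+2\HH$.
\end{enumerate}
\end{lemma}
\begin{proof}
These are direct computations with integers. For (a), use
$$\adj(T-M)=T^2+(M+m)T+\adj(M)$$
and reduce the right-hand side of the identity modulo $F$. For (b), the entries of $R_{v^0}M_0R_{v^0}^{-1}$, in the order of Table \ref{tab1}, are congruent modulo $8$ to
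$$(0,1,0;\,0,7,1)+n_0\,(0,4,4;\,6,2,0)+4\,(0,0,0;\,n_1+n_2+n_3,\,n_3,\,n_1+n_3)\enspace.$$
The last assertion of (c) holds because the first coordinate of $\gamma$ is even and the others are odd. In row 2, for instance,
$$y^t\adj(T-M)\,y=(T+25)(34T-1)\ ,\qquad\gamma q=p\,(109-20\ii+66\jj-64\kk)\enspace.\qedhere$$
\end{proof}

By Lemmas \ref{mod8} and \ref{check}, each $M$ is admissible, with $v\equiv v^0\pmod4$. In particular $c(v)=n_1+\w n_2+\w^2n_3$. The value $c(\gamma)$ is given by \eqref{cformula}.

We attach to each row a vector $\lambda\in\F_4^3$ by adding up $(\w^j,0,0)$, $(0,\w^j,0)$, $(0,0,\w^j)$ over the factors $A_j$, $B_j$, $C_j$ of $\beta$ respectively. We also set $Q=(\lambda_1+\lambda_3)(\lambda_2+\lambda_3)$. The results are as follows.
\begin{equation}\label{values}
\begin{array}{c|cccccccccccc}
&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
\lambda_1&0&1&\w&\w&0&\w&0&1&\w&1&1&\w\\
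\lambda_2&0&\w&1&0&\w&0&\w&\w&1&1&1&\w\\
\lambda_3&\w^2&0&0&1&1&\w^2&\w^2&\w^2&\w^2&0&\w^2&\w^2\\\hline
Q&\w&\w&\w&\w^2&\w^2&\w^2&\w^2&\w&\w&1&\w^2&1\\
c(v)&\w&\w&0&\w^2&\w^2&\w&0&\w&\w^2&\w&1&\w\\
c(\gamma)&\w&\w^2&1&1&\w^2&\w^2&\w&1&0&\w^2&0&\w
\end{array}
\end{equation}

\subsection{The proof of Theorem \ref{negative}}

\subsubsection{}
Let $X$ be the collection of the twelve homomorphisms $\rho$ given by Proposition \ref{rep}. From now on $v$ and $\gamma$ denote the corresponding $X$-tuples. Let $N$ be the fixed field of the intersection of the kernels of the $\rho$, and let $G=\Gal(N/\Q)$.

The field $N$ contains $K$, and $N/K$ is unramified at finite primes. So $p$ is the only ramified finite prime of $N/\Q$, and its ramification index is $3$. As $p\equiv1\pmod3$, Frobenius commutes with inertia, and $N/\Q$ is tame and locally abelian. By \eqref{OA}, $\OO_N$ and $\A$ are stably isomorphic.

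The group $G$ is generated by inertia groups of order $3$, so it has no subgroup of index $2$. Since $2$ is inert in $K$, Proposition \ref{rep} (ii) shows that $X$ is a family in the sense of \S\ref{families}, with $s=\mathrm{Fr}^2$ or $s=\mathrm{Fr}^4$. Define a linear form on $\F_4^X$ by
$$L(x)=\sum_{\rho\in X}Q(\rho)\,x(\rho)\enspace.$$
From \eqref{values} we read
\begin{equation}\label{Lvalues}
L(c(v))=0\ ,\qquad L(c(\gamma))=1\enspace.
\end{equation}

\begin{lemma}\label{LV3}
The space $V$ lies in the span of $\lambda_1,\lambda_2,\lambda_3$, and $L$ vanishes on $V_3$.
\end{lemma}
\begin{proof}
Fix $g\in\Omega_K$. For $a\in K^\times$ define $\delta(a)\in\F_2$ by $g(\sqrt a)=(-1)^{\delta(a)}\sqrt a$, and put $\chi(a)=\sum_{j=0}^2\w^j\delta(\sigma^ja)$. Then $\chi$ is a homomorphism and $\chi(\sigma^{-1}a)=\w\chi(a)$.

By \eqref{derivative}, \eqref{projector} and Lemma \ref{check} (a), $(y^te_j)^2$ equals $\sigma^j\beta$ times a square of $K^\times$. So $g(e_j)=(-1)^{\delta(\sigma^j\beta)}e_j$. Now $\rho(g)$ is $\pm1$, $\pm\ii$, $\pm\jj$ or $\pm\kk$ according as $g$ fixes all the $e_j$, or only $e_0$, only $e_1$ or only $e_2$. In all four cases
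$$x_g(\rho)=\chi(\beta)=\lambda_1(\rho)\chi(A_0)+\lambda_2(\rho)\chi(B_0)+\lambda_3(\rho)\chi(C_0)\enspace,$$
which proves the first assertion.

If $x,x',x''$ are linear forms in $\lambda$, the function $Qx\bar x'x''$ is homogeneous of degree $6$, hence is unchanged when $\lambda$ is multiplied by an element of $\F_4^\times$. By \eqref{values}, the twelve vectors $(\lambda_1+\lambda_3,\lambda_2+\lambda_3,\lambda_3)$ are, up to such scalars, the twelve vectors $(1,a,b)$ with $a\in\F_4^\times$ and $b\in\F_4$. We may therefore sum over the latter, where $Q=a$. Summation over $b$ kills every monomial of $x\bar x'x''$ except $b^3$ and $ab^3$. These contribute $\sum_aa=0$ and $\sum_aa^2=0$.
\end{proof}

The map $\boldsymbol\rho$ is injective on $G$. By \eqref{conjugate}, the element $s$ of order $3$ has at most $\#V\le64$ conjugates, and we have seen that they generate $G$. An element of order $3$ of $\Gamma_4$ has $256$ conjugates. Hence $\Gamma_4$ is not a quotient of $G$.

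\subsubsection{}
It remains to compare the global generators with a local normal basis. For $b\in\OO_N\otimes\Z_2$ consider the resolvent
$$r_\rho(b)=\sum_{g\in G}\rho(g)^{-1}\otimes g(b)\enspace.$$
We have $r_\rho(ub)=\rho(u)r_\rho(b)$ for $u\in\Z_2[G]$. If $b$ is a $\Z_2[G]$-basis of $\OO_N\otimes\Z_2$, then comparing the coefficients of the $g(b)$ shows that $r_\rho(b)$ is an $\HH_2$-basis of $(\OO_N)_\rho\otimes\Z_2$. By Proposition \ref{generators}, the generator $z_\rho$ attached to $\rho$ can then be written
$$z_\rho=w_\rho\,r_\rho(b)\ ,\qquad w=(w_\rho)\in(\HH_2^\times)^X\enspace.$$

\begin{lemma}\label{local}
The basis $b$ can be chosen so that $w\in(1+2\HH_2)^X$, $c(w)=c(v)$ and $\nr(w)\in\Lambda$.
\end{lemma}
\begin{proof}
Take for $b$ a normal integral basis generator of the completion of $N$ at our fixed prime above $2$, extended by $0$ at the other primes above $2$. The component of $r_\rho(b)$ at the fixed prime is
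$$r'_\rho=\sum_{g\in\langle\mathrm{Fr}\rangle}\rho(g)^{-1}\otimes g(b)\enspace.$$
Since $\rho(\mathrm{Fr})=\pm\psi(\mathrm{Fr})$, this element commutes with $\w$ and is independent of $\rho$ modulo $2$. The same is then true of $v_\rho^{-1}w_\rho=t_\rho z_0(r'_\rho)^{-1}$. So $v_\rho^{-1}w_\rho$ lies in $W^\times$, and its residue in $\F_4^\times$ does not depend on $\rho$. Replacing $b$ by $s^nb$ multiplies $w$ on the right by $\w^{-n}$. We may thus arrange that $w\in v(1+2W)^X$, which gives the first two assertions.

For the third, $\nr(z_\rho)=\rho(p\iota)$ by Proposition \ref{rep}, while
$$\nr(r_\rho(b))=\rho\Big(\sum_{g\in G}\Tr_{N/\Q}\big(b\,g(b)\big)\,g\Big)\enspace.$$
Both formulas define elements of $\Lambda$ which are units of $\HH_2^X$, hence of $\Lambda$. Their quotient is $\nr(w)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{negative}]
Suppose that $\varphi:\OO_N\to\A$ is an isomorphism of $\Z[G]$-modules. By Proposition \ref{generators} there is a $\tau\in\tilde A_4^X$ such that
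$$\varphi(z_\rho)=\tau_\rho\,p^{-1}\gamma_\rho z_\rho\qquad\textrm{for all }\rho\in X\enspace.$$
Take $b$ as in Lemma \ref{local}. Since $\A\otimes\Z_2=\OO_N\otimes\Z_2$, we have $\varphi(b)=ub$ for some $u\in\Z_2[G]^\times$, and so $\varphi(z_\rho)=w_\rho\,\rho(u)\,r_\rho(b)$. Comparing the two expressions gives
$$w\,\boldsymbol\rho(u)=\tau\cdot p^{-1}\gamma w\enspace.$$
Proposition \ref{obstruction} now yields $c(\gamma)+c(v)\in\zeta\,c(v)+V_3$ for some $\zeta\in\F_4^\times$. Applying $L$, and using \eqref{Lvalues} and Lemma \ref{LV3}, we obtain $1=0$. So no such isomorphism exists.
\end{proof}

\begin{remark}
Let $N'/\Q$ be any tame Galois extension with odd ramification indices at finite primes which contains $N$. Its ideal $\A_{N'/\Q}$ consists of the elements of valuation greater than $-1/2$ at every finite prime, so $\A_{N'/\Q}\cap N=\A_{N/\Q}$. Taking invariants under $\Gal(N'/N)$ shows that $\OO_{N'}\not\cong\A_{N'/\Q}$. Composita of $N$ with tame abelian fields of odd degree therefore give infinitely many locally abelian extensions in which the two modules are stably isomorphic but not isomorphic.
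\end{remark}

\begin{thebibliography}{99}
\bibitem{ABCK} A.~Agboola, D.~Burns, L.~Caputo and Y.~Kuang, \emph{On the square root of the inverse different}, arXiv:1803.09392.
\bibitem{BHJ} W.~Bley, T.~Hofmann and H.~Johnston, \emph{Determination of the stably free cancellation property for orders}, arXiv:2407.02294.
\bibitem{CV} L.~Caputo and S.~Vinatier, \emph{Gauss sums, Jacobi sums and cyclotomic units related to torsion Galois modules}, arXiv:1402.3795.
\bibitem{Chase} S.~U.~Chase, \emph{Ramification invariants and torsion Galois module structure in number fields}, J. Algebra 91 (1984), 207--257.
\bibitem{Cou} J.~Cougnard, \emph{Un anneau d'entiers stablement libre et non libre}, Experiment. Math. 3 (1994), 129--136.
\bibitem{CR} C.~W.~Curtis and I.~Reiner, \emph{Methods of representation theory}, Vol. II, Wiley, 1987.
\bibitem{Erez} B.~Erez, \emph{The Galois structure of the square root of the inverse different}, Math. Z. 208 (1991), 239--255.
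\bibitem{Fro75} A.~Fr\"ohlich, \emph{Locally free modules over arithmetic orders}, J. Reine Angew. Math. 274/275 (1975), 112--124.
\bibitem{Fro83} A.~Fr\"ohlich, \emph{Galois module structure of algebraic integers}, Springer, 1983.
\bibitem{Nic} J.~Nicholson, \emph{The cancellation property for projective modules over integral group rings}, arXiv:2406.08692.
\bibitem{Shanks} D.~Shanks, \emph{The simplest cubic fields}, Math. Comp. 28 (1974), 1137--1152.
\bibitem{Swan} R.~G.~Swan, \emph{Projective modules over binary polyhedral groups}, J. Reine Angew. Math. 342 (1983), 66--172.
\bibitem{Tay78} M.~J.~Taylor, \emph{On the self-duality of a ring of integers as a Galois module}, Invent. Math. 46 (1978), 173--177.
\bibitem{Tay81} M.~J.~Taylor, \emph{On Fr\"ohlich's conjecture for rings of integers of tame extensions}, Invent. Math. 63 (1981), 41--79.
\bibitem{Voight} J.~Voight, \emph{Quaternion algebras}, Graduate Texts in Mathematics 288, Springer, 2021.
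\bibitem{Wash} L.~C.~Washington, \emph{Class numbers of the simplest cubic fields}, Math. Comp. 48 (1987), 371--384.
\bibitem{Witt} E.~Witt, \emph{Konstruktion von galoisschen K\"orpern der Charakteristik $p$ zu vorgegebener Gruppe der Ordnung $p^f$}, J. Reine Angew. Math. 174 (1936), 237--245.
\end{thebibliography}
\end{document}
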